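# A short proof of the Fang–Gao theorem on Lyapunov function PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Gao attached a first-order PDE and a boundary condition to every mass-action system. Their main theorem gives an explicit solution when the stoichiometric subspace is one-dimensional, and shows that it is a Lyapunov function. The long part of their proof is the verification of the boundary condition. We replace it with a sign observation and a monomial identity. The argument also gives the exact condition for the boundary problem to be solvable. We include a complete proof of the extension to composite networks.

## 1. Setting and statement

Let $P=\mathbb R^n_{>0}$ and $x^z=\prod_jx_j^{z_j}$, with $0^0=1$. A mass-action system consists of finitely many reactions $v_i\to v_i'$ with rate constants $k_i>0$. The *reactant* $v_i$ and the *product* $v_i'$ are distinct vectors in $\mathbb Z^n_{\ge0}$, called complexes. The dynamics is

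$$\dot x=\sum_i a_i(x)(v_i'-v_i),\qquad a_i(x)=k_ix^{v_i}.$$

Let $\mathscr S$ be the span of the vectors $v_i'-v_i$. The *class* of $x\in P$ is $(x+\mathscr S)\cap P$. A *boundary point* is a point $\bar x\in\mathbb R^n_{\ge0}\setminus P$ such that $\bar x+\mathscr S$ meets $P$.

Call a complex $z$ *present* at $\bar x$ if $\bar x^z>0$, and *absent* otherwise. Thus $z$ is present exactly when $\bar x\ge\varepsilon z$ for some $\varepsilon>0$. The present complexes form the "naive boundary complex set" of Fang and Gao [1].

For $f\in C^1(P)$, put

$$b_i(x)=a_i(x)\exp\big((v_i'-v_i)\cdot\nabla f(x)\big).$$

The *Lyapunov function PDE* is

$$\sum_i a_i=\sum_i b_i\quad\text{on }P. \tag{1}$$

Its *boundary condition* at $\bar x$ is

$$B(x):=\sum_{i:\ v_i\text{ present}}a_i(x)-\sum_{i:\ v_i'\text{ present}}b_i(x)\longrightarrow0
\quad\text{as }x\to\bar x\text{ in }(\bar x+\mathscr S)\cap P. \tag{2}$$

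We call $f$ a *strict Lyapunov function* at an equilibrium $x^*\in P$ if $f(x)>f(x^*)$ and $\dot f(x):=\nabla f(x)\cdot\dot x<0$ for all $x\ne x^*$ near $x^*$ in its class. By Lyapunov's classical theorem, $x^*$ is then locally asymptotically stable in its class.

Suppose now that $\dim\mathscr S=1$. Write $v_i'-v_i=m_iw$, where $w\neq0$ and the $m_i$ are nonzero integers. For $u>0$ and $x\in\mathbb R^n_{\ge0}$, define

$$[m]_u=\begin{cases}1+u+\dots+u^{m-1},&m>0,\\-(u^{-1}+u^{-2}+\dots+u^{m}),&m<0,\end{cases}
\qquad g(x,u)=\sum_i a_i(x)[m_i]_u.$$

Since $(u-1)[m]_u=u^m-1$ and $[m]_1=m$,

$$(u-1)\,g(x,u)=\sum_i a_i(x)(u^{m_i}-1),\qquad \dot x=g(x,1)\,w. \tag{3}$$

**Theorem 1.** *Suppose that $\dim\mathscr S=1$ and that the system has an equilibrium in $P$.*

**(a) The solution.** *For each $x\in P$, the function $g(x,\cdot)$ has a unique positive zero $u(x)$. The class of $x$ contains a unique point $y=y^\dagger(x)$ with $\prod_{w_j>0}y_j=\prod_{w_j<0}y_j$, where empty products equal $1$. Write $x=y^\dagger(x)+\gamma(x)w$. Then*

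$$f(x)=\int_0^{\gamma(x)}\ln u\big(y^\dagger(x)+\tau w\big)\,d\tau \tag{4}$$

*is a $C^\infty$ solution of (1).*

**(b) The boundary condition.** *Let $\bar x$ be a boundary point, and consider the condition*

> **(H)** *If some reactant is present at $\bar x$, then some product is present at $\bar x$.*

*If (H) holds, then $f$ satisfies (2), even when $x\to\bar x$ through all of $P$. If (H) fails, no function satisfies (2).*

**(c) Stability.** *Let $x^*\in P$ be an equilibrium with $w\cdot\nabla_xg(x^*,1)<0$. Then $f$ is a strict Lyapunov function at $x^*$, and $w^\top\nabla^2f\,w>0$ near $x^*$. In particular, $x^*$ is locally asymptotically stable in its class. More generally, $f$ is a strict Lyapunov function at every equilibrium in $P$ that is asymptotically stable in its class.*

## 2. Previous results and what is new

The two theorems of [1, §5] together form the main result of that paper. They assert (a) with $f\in C^2$, the boundary condition (2), and stability when $w\cdot\nabla_xg(x^*,1)<0$. They assume that at each boundary point either no complex is present, or both a reactant and a product are present. This assumption implies (H), and (4) is exactly their function. So Theorem 1 contains both theorems.

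I know of no other proof of the full result. Lu and Gao [2] quote it and leave the boundary condition aside in their extensions. Lu, Gao and Dochain [3] use the function (4) as a building block.

Several ingredients are known.

- Equation (1) is the stationary Hamilton–Jacobi equation of the chemical master equation. Ge and Qian [4] trace it to work of G. Hu.
- For one species, $\ln u$ is the activation trajectory of WKB theory [5], and a Lyapunov function of the form (4) for birth–death systems appears in [6].
- The proof of (a) below follows the construction in [1], with its three cases merged by taking logarithms.
- The complementary form (6) of the boundary expression is noted in [7, Remark 3.7].

**The new contribution is the proof of (b).** Fang and Gao prove (2) by first finding the exact asymptotics of $u$ at $\bar x$. They introduce two auxiliary equations and their roots, estimate first and second derivatives, and use three correction terms on four neighbourhoods to squeeze one root against the other.

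The proof below needs no auxiliary equation, derivative estimate or asymptotic formula. The PDE itself bounds every $b_i$. Writing $b_i$ in terms of the product monomial $x^{v_i'}$ turns this bound into the required limit. That rewriting is modelled on the standard computation for complex balanced systems ([8]; [1, §4.2]).

As by-products, we obtain the necessary and sufficient condition (H), the unrestricted approach to $\bar x$, and the last sentence of (c). The only outside tools are calculus, including the implicit function theorem, and Lyapunov's theorem.

## 3. Proof of Theorem 1

### (a) The solution

At a positive equilibrium $\sum_i m_ia_i=0$, so both signs occur among the $m_i$. Fix $x\in P$. Each $[m]_u$ is nondecreasing in $u$, with positive derivative if $m<0$. Hence $\partial_ug>0$.

As $u\downarrow0$, we have $g\to-\infty$. As $u\to\infty$, the terms with $m_i<0$ tend to $0$, while each term with $m_i>0$ is at least $a_i(x)$. So $g(x,\cdot)$ has a unique zero $u(x)$, which is smooth in $x$ by the implicit function theorem.

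Next, on the interval $\{t:x+tw\in P\}$, consider

$$t\longmapsto\sum_{j:\ w_j\ne0}\operatorname{sgn}(w_j)\ln(x_j+tw_j).$$

Every summand has positive derivative. At each end of the interval, finite or not, some $x_j+tw_j$ tends to $0$ or $\infty$, so some summand is unbounded. The sum therefore increases from $-\infty$ to $+\infty$. Its unique zero is $t=-\gamma(x)$, and the implicit function theorem shows that $\gamma$ and $y^\dagger$ are smooth. The segment of integration in (4) lies in $P$, so $f$ is smooth.

By uniqueness, $y^\dagger(x+tw)=y^\dagger(x)$ and $\gamma(x+tw)=\gamma(x)+t$. Differentiating (4) along $w$ gives

$$w\cdot\nabla f(x)=\ln u(x),\qquad\text{so}\qquad b_i(x)=a_i(x)\,u(x)^{m_i}. \tag{5}$$

Now (1) follows from (3) and $g(x,u(x))=0$.

### (b) The boundary condition

If (H) fails, the second sum in (2) is empty and the first has a positive limit. So (2) fails for every function.

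Assume (H), and let $x\to\bar x$ in $P$. By (1),

$$B=\sum_{i:\ v_i'\text{ absent}}b_i-\sum_{i:\ v_i\text{ absent}}a_i. \tag{6}$$

The last sum tends to $0$. It therefore suffices to show that **$b_i\to0$ whenever $v_i'$ is absent.**

Equation (1) also gives $0<b_i\le\sum_l a_l$, so every $b_i$ is bounded near $\bar x$. If no reactant is present, this bound tends to $0$ and we are done. Otherwise some reactant is present, and by (H) so is some product $v_q'$.

Choose $j$ with $\bar x_j=0$. Then $w_j\ne0$, because $\bar x+\mathbb Rw$ meets $P$. We may assume $w_j>0$. Indeed, since $[-m]_{1/u}=-u[m]_u$, reversing $w$ replaces $(m_i,u(x))$ by $(-m_i,1/u(x))$ and leaves each $b_i$ unchanged.

A present complex has $j$th coordinate $0$, and $m_iw_j=(v_i')_j-(v_i)_j$. Hence every reaction with a present reactant has $m_i>0$, whereas $m_q<0$.

Now let $v_i'$ be absent.

*Case $m_i>0$.* Fix $\varepsilon>0$. The nonzero terms of $g(\bar x,\varepsilon)$ are those with a present reactant. There is at least one, and all are positive. So $g(x,\varepsilon)>0$ for $x$ near $\bar x$, which means $u(x)<\varepsilon$. Thus $u(x)\to0$, and $b_i=a_iu^{m_i}\to0$.

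*Case $m_i<0$.* Put $s=u(x)/x^w$. Since $v_l'=v_l+m_lw$, formula (5) becomes

$$b_l=k_l\,x^{v_l'}s^{m_l}\qquad\text{for every reaction }l. \tag{7}$$

Take $l=q$. As $b_q$ is bounded and $\bar x^{v_q'}>0$, the quantity $s^{m_q}$ is bounded near $\bar x$. Since $m_i/m_q>0$, so is $s^{m_i}$. Finally $x^{v_i'}\to0$, so (7) gives $b_i\to0$.

### (c) Stability

Parametrize the class of $x^*$ by $x=x^*+\theta w$. Put $F(\theta)=g(x^*+\theta w,1)$ and $\varphi(\theta)=f(x^*+\theta w)$. By (3) and (5),

$$\dot\theta=F(\theta),\qquad\varphi'(\theta)=\ln u(x^*+\theta w).$$

Since $g$ is strictly increasing in $u$, we have $\operatorname{sgn}\varphi'=-\operatorname{sgn}F$. Suppose that

$$\theta F(\theta)<0\quad\text{for all small }\theta\ne0. \tag{8}$$

Then $\varphi$ has a strict local minimum at $0$, and $\dot f=\varphi'F<0$ for small $\theta\neq0$. So $f$ is a strict Lyapunov function at $x^*$.

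If $F'(0)=w\cdot\nabla_xg(x^*,1)<0$, then (8) holds because $F(0)=0$. Also $u(x^*)=1$, so differentiating $g(x,u(x))=0$ along $w$ gives

$$w^\top\nabla^2f(x^*)\,w=w\cdot\nabla u(x^*)=-\frac{F'(0)}{\partial_ug(x^*,1)}>0.$$

By continuity, $w^\top\nabla^2f\,w>0$ near $x^*$.

If $x^*$ is only assumed asymptotically stable in its class, then $0$ is an isolated zero of $F$. On each side of $0$, the sign of $F$ is then constant near $0$ and must direct the flow towards $0$. This is again (8). ∎

## 4. Dissipation, complex balance and composite networks

Fang and Gao also prove dissipation for arbitrary networks, treat complex balanced networks, and combine these with the one-dimensional case [1, §§4 and 6.1]. We include proofs so that the composite theorem, too, is obtained without relying on [1]. No novelty is claimed for the arguments in this section.

**Dissipation** ([1]; the argument is as in [4]). Let $f\in C^1(P)$ solve (1) for any network, and put $p_i=(v_i'-v_i)\cdot\nabla f$. Then

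$$\dot f=\sum_i a_ip_i=-\sum_i a_i\,(e^{p_i}-1-p_i)\le0.$$

Equality holds exactly when all $p_i$ vanish, that is, when $\nabla f\perp\mathscr S$. In particular, every equilibrium $x^*\in P$ is a critical point of $f$ restricted to its class.

Suppose this restriction is strictly convex near $x^*$. Then $x^*$ is a strict local minimum and the only nearby critical point. So $f$ is a strict Lyapunov function at $x^*$.

**Complex balance** ([1], [8]). Suppose that $x^*\in P$ is complex balanced, meaning that

$$\sum_{i:\ v_i=z}a_i(x^*)=\sum_{i:\ v_i'=z}a_i(x^*)\qquad\text{for every complex }z.$$

Take for $f$ the function

$$G(x)=\sum_j\big(x_j\ln(x_j/x_j^*)-x_j+x_j^*\big).$$

With coordinatewise division,

$$a_i(x)=a_i(x^*)(x/x^*)^{v_i},\qquad b_i(x)=a_i(x^*)(x/x^*)^{v_i'}.$$

Hence $\sum_{v_i=z}a_i=\sum_{v_i'=z}b_i$ on $P$ for each $z$. Summing over all complexes gives (1). Summing over the present complexes gives $B\equiv0$, and the same holds for any other choice of boundary complex set. Since $G$ is strictly convex, it is a strict Lyapunov function at $x^*$.

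**Theorem 2.** *Let a system be the union of blocks $0,1,\dots,\ell$ on disjoint sets of species, and write $x=(x^{(0)},\dots,x^{(\ell)})$. Suppose that block $0$ has a positive complex balanced equilibrium $x^{*(0)}$. Suppose that each block $p\ge1$ is one-dimensional, has a positive equilibrium $x^{*(p)}$, and satisfies (H) at all its boundary points. Let $w_p$, $g_p$ and $f_p$ be the objects of Theorem 1 for block $p$. Then*

$$f(x)=G(x^{(0)})+\sum_{p=1}^{\ell}f_p(x^{(p)})$$

*is a smooth solution of (1) and satisfies (2) at every boundary point.*

*If $w_p\cdot\nabla_xg_p(x^{*(p)},1)<0$ for all $p\geq1$, then $f$ is a strict Lyapunov function at $x^*=(x^{*(0)},\dots,x^{*(\ell)})$. The same holds whenever each $x^{*(p)}$ is asymptotically stable in its class.*

*Proof.* For a reaction in block $p$, the functions $a_i$ and $b_i$ depend only on $x^{(p)}$. Whether its complexes are present depends only on $\bar x^{(p)}$. So (1) is the sum of the block equations, and $B$ is the sum of the block boundary expressions.

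Classes are products of block classes, so each $\bar x^{(p)}$ is either positive or a boundary point of its block. If it is positive, all complexes of the block are present, and its contribution to $B$ vanishes by its own equation (1). Otherwise its contribution tends to $0$, by Theorem 1(b) or the computation for $G$.

Under the stability hypothesis, each summand of $f$ is a strict Lyapunov function for its block. The blocks evolve independently, so the sum is a strict Lyapunov function at $x^*$. ∎

## 5. Remarks

**1. The boundary asymptotics are not lost.** The formula from which [1] derives (2) now follows from (2). In the proof of (b), suppose that a reactant and a product are present, and take $w_j>0$ as there. We showed that $1/s$ is bounded near $\bar x$. By (7) and $B\to0$, every limit point $\sigma\ge0$ of $1/s$ satisfies

$$\sum_{i:\ v_i'\text{ present}}k_i\bar x^{v_i'}\sigma^{|m_i|}=\sum_i a_i(\bar x)>0.$$

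The left side increases strictly from $0$ to $\infty$, so $\sigma$ is unique and positive. Thus $u(x)\sim x^w/\sigma$ as $x\to\bar x$.

**2. Condition (H) is strictly weaker than the hypothesis of [1].** Take $S\to2S$, $S\to0$ and $2S\to S$, with rate constants $2,1,1$. The dynamics is $\dot x=x-x^2$. At $\bar x=0$ a product is present but no reactant is. Theorem 1 applies, whereas the theorems of [1, §5] do not. By contrast, the network $0\to S$, $2S\to S$ violates (H), so no function satisfies (2) for it.

**3. Degenerate equilibria are covered.** Take $0\to S$, $S\to0$, $2S\to3S$ and $3S\to2S$, with rate constants $1,3,3,1$. Then $\dot x=(1-x)^3$, so the derivative condition fails at $x^*=1$. By Theorem 1(c), the function (4) is still a strict Lyapunov function there.
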